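\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{rem}[theor]{Remark}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large Irreducible restrictions from finite symplectic groups\\ to orthogonal subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $q$ even and $n\geq4$ we classify the irreducible representations of $\Sp_{2n}(q)$, in any characteristic other than 2, which remain irreducible over $\Or^\pm_{2n}(q)$ or $\Omega^\pm_{2n}(q)$. Non-trivial examples exist only for $q=2$. Apart from two Weil modules, they come from a single character of degree $\prod_{i=1}^n(2^i+(-1)^i)$.
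\end{abstract}

\section{Introduction}

Let $q$ be even, and let $V$ be an irreducible representation of $\Sp_{2n}(q)$ of dimension greater than 1 over an algebraically closed field of characteristic $\ell\neq2$. The orthogonal groups $\Or^\pm_{2n}(q)$ form Aschbacher's class $\mathcal C_8$ of subgroups of $\Sp_{2n}(q)$. The problem considered here is to decide when $V$ is irreducible over one of them. In \cite{se} Seitz studied irreducible restrictions between groups of Lie type of the same characteristic, for fields with more than three elements. In \cite{gt} Guralnick and Tiep determined the smallest modules $V$. In \cite{sf} Schaeffer Fry classified all irreducible restrictions from $\Sp_6(q)$. To our knowledge the problem has remained open for $q=2$ and general $n$.

Three complex irreducible characters of $\Sp_{2n}(2)$ appear in the answer. The first two are the Weil characters $\alpha_n$ and $\beta_n$, of degrees
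\[a_n=\frac{(2^n-1)(2^{n-1}-1)}{3}\qquad\mbox{and}\qquad b_n=\frac{(2^n+1)(2^{n-1}+1)}{3}.\]
The third, $\chi_n$, is up to sign the Lusztig induction of a linear character of order 3 of $\GU_n(2)$. Its degree is $\prod_{i=1}^n(2^i+(-1)^i)$. We will prove the following two theorems.

\begin{theor}\label{t1}
Let $n\geq4$, $\eps=\pm1$ and $H=\Or^\eps_{2n}(2)$ or $H=\Omega^\eps_{2n}(2)$. Let $V$ be an irreducible representation of $\Sp_{2n}(2)$ of dimension greater than 1 in characteristic $\ell\neq2$. Then $V{\downarrow}_H$ is irreducible if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\eps=1$ and $V$ is the unique non-trivial composition factor of $\alpha_n$ modulo $\ell$,
\item[(ii)] $\eps=-1$ and $V$ is the unique non-trivial composition factor of $\beta_n$ modulo $\ell$,
\item[(iii)] $\eps=(-1)^{n-1}$ and $V$ is a composition factor of $\chi_n$ modulo $\ell$.
\end{enumerate}
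The character $\chi_n$ is irreducible modulo $\ell$ unless $\ell=3$ and $n$ is even. In that case it has exactly two composition factors, and they are not isomorphic.
\end{theor}

\begin{theor}\label{t2}
If $q>2$ is even then no representation of $\Sp_{2n}(q)$ of dimension greater than 1 in characteristic $\ell\neq2$ is irreducible over $\Or^\pm_{2n}(q)$.
\end{theor}

For $\ell=0$ reduction modulo $\ell$ is understood to do nothing. Together with \cite{sf}, the two theorems settle the problem for all $n\geq3$. The main new points are the family (iii), whose degrees grow like $2^{n(n+1)/2}$, and the completeness of the list for $q=2$. We do not claim novelty for the examples (i) and (ii). Theorem \ref{t2} falls within the range considered in \cite{se} and is included because its proof is short.

Irreducible restrictions are the obstructions to maximality in the programme of Aschbacher and Scott \cite{a,as}. For general linear groups they were classified in \cite{kt}. The inclusion $\Or^-_4(2)<\Sp_4(2)$ is the inclusion $\Sigma_5<\Sigma_6$, and Theorem \ref{t1} can be seen as a symplectic analogue of the classification of JS-partitions \cite{js,k}.

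Our method is adapted from Morotti's work on irreducible tensor products for symmetric groups \cite{mo}, see also \cite{ks}. One maps small permutation modules to $\End_K(V)$, and uses restrictions of $V$ to large subgroups to decide which parts of them survive. For groups of Lie type such maps were used by Magaard and Tiep \cite{mt}. The study of $V$ through the characters of a unipotent radical follows \cite{gmst,gt}.

In Section \ref{s3} we show that irreducibility over an orthogonal subgroup is equivalent to a linear relation between transvections. In Sections \ref{s4} to \ref{s6} we classify the modules satisfying this relation. The two theorems are then proved in Section \ref{s7}.

\section{Notations and basic results}

Let $K$ be an algebraically closed field of characteristic $\ell\neq2$. All modules are finite dimensional. Let $W$ be a symplectic space of dimension $2n\geq2$ over $\F_q$ and let $G=\Sp(W)$. For $a\in W$ define $t_a\in G$ by
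\[t_a(x)=x+\ip{x,a}a.\]
Then $t_0=1$ and $gt_ag^{-1}=t_{ga}$. The transvections $t_a$ with $a\neq0$ are conjugate involutions which generate $G$. For $n\geq3$ the group $G$ is perfect. For $q=2$ and $n\leq2$ we have $G\cong\Sigma_3$ or $\Sigma_6$, and we write $\sgn$ for the 1-dimensional module on which the transvections act as $-1$.

Let $\QQ_\eps$ be the set of quadratic forms of type $\eps$ on $W$ with polarisation $\ip{\,,\,}$. The group $G$ is transitive on $\QQ_\eps$, with stabiliser $\Or^\eps_{2n}(q)$. Over $\F_2$ the type of $\kappa$ is the sign of $\sum_a(-1)^{\kappa(a)}=\pm2^n$, and $|\QQ_\eps|=2^{n-1}(2^n+\eps)$.

\begin{lemma}\label{l1}
Let $X$ be a symplectic space over $\F_2$ with $N^2$ elements, and let $b\in X$.
\begin{enumerate}
\item[(i)] If $\kappa\in\QQ_\eps$ then $\sum_{a}(-1)^{\kappa(a)+\ip{a,b}}=\eps(-1)^{\kappa(b)}N$.
\item[(ii)] $\sum_{\kappa\in\QQ_\eps}(-1)^{\kappa(b)}=(N^2\delta_{b,0}+\eps N)/2$.
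\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\kappa(a)+\ip{a,b}=\kappa(a+b)+\kappa(b)$. The forms of both types together make up a coset of the space of linear forms, so $\sum_\kappa(-1)^{\kappa(b)}=N^2\delta_{b,0}$. Hence
\[\sum_\kappa\mathrm{type}(\kappa)(-1)^{\kappa(b)}=\frac1N\sum_a\sum_\kappa(-1)^{\kappa(a+b)+\ip{a,b}}=N,\]
and (ii) follows from these two identities.
\end{proof}

\begin{lemma}\label{l2}
Let $q=2$ and let $P$ be the stabiliser of a non-zero vector. Then
\[1_G\oplus1{\uparrow}_P^G\cong1{\uparrow}^G_{\Or^+_{2n}(2)}\oplus1{\uparrow}^G_{\Or^-_{2n}(2)}.\]
In particular, for any $KG$-module $V$,
\[\dim\End_G(V)+\dim\End_P(V)=\dim\End_{\Or^+_{2n}(2)}(V)+\dim\End_{\Or^-_{2n}(2)}(V).\]
If $\ell=0$ and $n\geq2$, the non-trivial constituents of $1{\uparrow}_P^G$ have degrees $2^{n-1}(2^n\pm1)-1$.
\end{lemma}

\begin{proof}
The left hand side of the isomorphism is the module of functions $W\to K$. The functions $(-1)^\kappa$ are pairwise orthogonal of norm $4^n\neq0$, so they form a basis of it which is permuted by $G$. Applying $\Hom_G(\,\cdot\,,\End_K(V))$ gives the second statement. For the last one note that $P$ has three orbits on non-zero vectors, so that $1{\uparrow}_P^G$ has three irreducible constituents.
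\end{proof}

The next lemma is contained in \cite{tz}, see also \cite{gt}.

\begin{lemma}\label{l3}
For $n\geq4$ the only non-trivial complex irreducible characters of $\Sp_{2n}(2)$ of degree less than $(4^n-1)/3$ are $\alpha_n$ and $\beta_n$.
\end{lemma}

We will use the following facts on Lusztig induction $R_L^\Gamma$. See \cite{dm}, and \cite{bm} for the independence of the parabolic subgroup.

\begin{lemma}\label{l4}
Let $\Gamma$ be $\Sp_{2n}(2)$ or $\Omega^\pm_{2n}(2)$, or a Levi subgroup of one of these groups.
\begin{enumerate}
\item[(i)] Lusztig induction is transitive and does not depend on the choice of a parabolic subgroup. For split Levi subgroups it is Harish-Chandra induction.
\item[(ii)] Let $s$ be a semisimple element of the dual group whose centraliser is a Levi subgroup, dual to $L\leq\Gamma$. Let $\theta$ be the linear character of $L$ corresponding to $s$. Then, for a fixed sign, $\lambda\mapsto\pm R_L^\Gamma(\theta\lambda)$ is a bijection from the unipotent characters of $L$ to the Lusztig series $\mathcal E(\Gamma,s)$. It multiplies degrees by $|\Gamma:L|_{2'}$.
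\item[(iii)] If $M$ is a split Levi subgroup and $\psi\in\mathcal E(M,s)$, then all constituents of $R_M^\Gamma(\psi)$ lie in $\mathcal E(\Gamma,s)$.
\end{enumerate}
\end{lemma}

For $\Gamma=\Sp_{2n}(2)$ and $L=\GU_n(2)$, take for $\theta$ the determinant composed with a faithful character of the cyclic group of order 3. By (ii), $\chi_n:=\pm R_L^\Gamma(\theta)$ is an irreducible character of the degree stated in the introduction. We set $\chi_0=1$.

\section{Transvections and endomorphism rings}\label{s3}

The map $a\mapsto t_a$ gives a homomorphism from the permutation module on $W$ to $\End_K(V)$. If $V$ is irreducible over $\Or^\eps_{2n}(q)$, then the functions which are invariant under this subgroup must be mapped to scalars. The next lemma makes this explicit. We write $\Tr$ for the trace from $\F_q$ to $\F_2$.

\begin{lemma}\label{l5}
Assume that $V$ is a $KG$-module which is irreducible over $\Or^\eps_{2n}(q)$. Then for each $s\in\F_q^\times$ there exists $c_s\in K$ such that, on $V$,
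\[q^{-n}\sum_{a\in W}(-1)^{\Tr(s\ip{a,b})}t_a=-\eps t_b+c_s\qquad\mbox{for all }b\neq0.\]
\end{lemma}

\begin{proof}
Let $X$ be $W$ viewed as an $\F_2$-space, with form $(a,b)=\Tr(s\ip{a,b})$. Then $N=q^n$. The map $\kappa\mapsto\Tr(s\kappa)$ is a type preserving bijection between the quadratic forms polarising to $\ip{\,,\,}$ and those polarising to $(\,,\,)$.

For a form $\kappa$ of type $\eps$ on $X$, the element $S_\kappa=\sum_a(-1)^{\kappa(a)}t_a$ commutes with a conjugate of $\Or^\eps_{2n}(q)$. So it acts on $V$ as a scalar $\gamma$. This scalar does not depend on $\kappa$, since these elements are conjugate under $G$. Multiply $S_\kappa=\gamma$ by $(-1)^{\kappa(b)}$ and sum over $\kappa$. As $\kappa(a)+\kappa(b)=\kappa(a+b)+(a,b)$, Lemma \ref{l1}(ii) gives, for $b\neq0$,
\[\frac{N^2}{2}t_b+\frac{\eps N}{2}\sum_a(-1)^{(a,b)}t_a=\frac{\eps N}{2}\gamma.\]
So the lemma holds with $c_s=\gamma/N$.
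\end{proof}

From here to the end of Section \ref{s6} we assume that $q=2$. For $u=\pm1$ and $c\in K$ we say that a $KG$-module $V$ \emph{satisfies $R(u,c)$} if, on $V$,
\begin{equation}\label{e1}
2^{-n}\sum_{a\in W}(-1)^{\ip{a,b}}t_a=ut_b+c\qquad\mbox{for all }b\neq0.
\end{equation}
This property passes to subquotients and to direct sums. If $c\in\mathbb Z[1/2]$ it also passes from characteristic 0 to all composition factors modulo $\ell$. Directly from the definition,
\begin{equation}\label{e2}
\begin{array}{l}
\mbox{the trivial module satisfies }R(u,c)\mbox{ if and only if }c=-u,\\
\mbox{for }n\leq2,\ \sgn\mbox{ satisfies }R(u,c)\mbox{ if and only if }c=2^{1-n}+u.
\end{array}
\end{equation}

\begin{lemma}\label{l6}
Let $V$ satisfy $R(u,c)$ and let $\kappa\in\QQ_{-u}$. If $b\neq0$ and $\kappa(b)=0$ then, on $V$,
\[t_b=u2^{1-n}\sum_{a:\,\kappa(a)=1}(-1)^{\ip{a,b}}t_a.\]
\end{lemma}

\begin{proof}
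Let $\Phi(a)\in\End_K(V)$ be the action of $t_a$, and let $\widehat\Phi(b)$ be the left hand side of \eqref{e1}. Then $\widehat\Phi=u\Phi+c+E\delta_0$ for some $E\in\End_K(V)$. The transform $\Phi\mapsto\widehat\Phi$ is an involution. Applying it once more and evaluating at a non-zero vector gives $uc+2^{-n}E=0$. So $E=-u2^nc$.

Let $\kappa'\in\QQ_{-u}$ and $S_{\kappa'}=\sum_a(-1)^{\kappa'(a)}\Phi(a)$. By Lemma \ref{l1}(i),
\[-uS_{\kappa'}=\sum_{b'}(-1)^{\kappa'(b')}\widehat\Phi(b')=uS_{\kappa'}-u2^nc+E,\]
and so $S_{\kappa'}=2^nc$. Again by Lemma \ref{l1}(i), the form $\kappa'=\kappa+\ip{\,\cdot\,,b}$ has type $-u$. For this form we obtain
\[2\sum_{a:\,\kappa(a)=1}(-1)^{\ip{a,b}}\Phi(a)=2^n\widehat\Phi(b)-S_{\kappa'}=2^nu\Phi(b).\qedhere\]
\end{proof}

\begin{cor}\label{c1}
For $n\geq3$ and a simple $KG$-module $V$ the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ is irreducible over $\Omega^\eps_{2n}(2)$,
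\item[(ii)] $V$ is irreducible over $\Or^\eps_{2n}(2)$,
\item[(iii)] $V$ satisfies $R(-\eps,c)$ for some $c\in K$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{l5}.

Assume (iii). Let $O$ be the stabiliser of $\kappa\in\QQ_\eps$ and let $\Omega$ be its subgroup $\Omega^\eps_{2n}(2)$. If $\kappa(a)=1$ then $t_a\in O\setminus\Omega$. So by Lemma \ref{l6} every transvection acts on $V$ as a linear combination of elements of $O\setminus\Omega$. In particular $V{\downarrow}_O$ is irreducible.

If $V{\downarrow}_\Omega$ were reducible, Clifford theory would give $J\in\GL(V)$ anticommuting with $O\setminus\Omega$, and hence with every transvection. There would then be a homomorphism $G\to\{\pm1\}$ mapping the transvections to $-1$. This is impossible as $G$ is perfect.
\end{proof}

\section{Restrictions to the stabiliser of a vector}\label{s4}

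For $r\neq0$ let $e_r=(1+t_r)/2$, and let $Q_r$ be the group generated by the elements $t_at_{a+r}$ with $a\in r^\perp$. Now fix $r$ and $b$ with $\ip{r,b}=1$. Set $e=e_r$, $Q=Q_r$, $W_1=\{r,b\}^\perp$ and $G_1=\Sp(W_1)$. The stabiliser of $r$ is $P=Q\rtimes G_1$.

For $w\in W_1$ let $z_w=t_wt_{w+r}t_r$, so that $z_w(v)=v+\ip{v,w}r+\ip{v,r}w$. The group $Q$ is elementary abelian and consists of the elements $z_wt_r^i$ with $i\in\{0,1\}$. We have
\begin{equation}\label{e3}
z_wz_{w'}=z_{w+w'}t_r^{\ip{w,w'}},\qquad t_{w+r}=t_wz_wt_r,\qquad z_wt_r^i(b)=b+w+ir,
\end{equation}
and $gz_wg^{-1}=z_{gw}$ for $g\in G_1$. So a $KG$-module $V$ is the direct sum of the following eigenspaces for $Q$:
\begin{itemize}
\item $V_x$ for $x\in W_1$, on which $t_r=1$ and $z_w=(-1)^{\ip{x,w}}$,
\item $V_f$ for $f$ a quadratic form on $W_1$ polarising to $\ip{\,,\,}$, on which $t_r=-1$ and $z_w=(-1)^{f(w)}$.
\end{itemize}
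The group $G_1$ permutes these spaces in the natural way. We write $\pi_x,\pi_f\in KQ$ for the corresponding idempotents, so that $e=\sum_x\pi_x$.

We call $x\neq0$ a \emph{linear weight} of $V$ if $V_x\neq0$, and we call $f$ a \emph{quadratic weight} of $V$ if $V_f\neq0$. So $V$ has no linear weights if and only if, for all $a\neq0$, every vector fixed by $t_a$ is fixed by $Q_a$.

\begin{lemma}\label{l7}
If $V$ satisfies $R(u,c)$ then, on $V$,
\[et_be=-uce+u2^{1-n}\sum_{x,w\in W_1:\,\ip{x,w}=1}t_w\pi_x.\]
In particular $et_be$ acts as an element of $KP$.
\end{lemma}

\begin{proof}
Multiply \eqref{e1} by $e$ on both sides. For $w\in W_1$ the terms $a=b+w$ and $a=b+w+r$ have opposite signs. They cancel, since the two transvections are conjugate under $t_r$. By \eqref{e3} the terms $a=w$ and $a=w+r$ contribute
\[t_w(1-z_w)e=2\sum_{x:\,\ip{x,w}=1}t_w\pi_x.\]
The right hand side of \eqref{e1} becomes $u\,et_be+ce$, and the lemma follows.
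\end{proof}

\begin{lemma}\label{l8}
Let $n\geq2$, let $V$ satisfy $R(u,c)$ and let $V_\nu$ be one of the eigenspaces above. Define $\Psi:W_1\to\End_K(V_\nu)$ as follows. If $\nu=x$ and $\ip{x,w}=0$, or if $\nu=f$ and $f(w)=1$, let $\Psi(w)$ be the action of $t_w$. Otherwise let $\Psi(w)=0$. Then
\begin{equation}\label{e4}
2^{1-n}\sum_{w\in W_1}(-1)^{\ip{w,d}}\Psi(w)=u\Psi(d)+c\qquad\mbox{for }0\neq d\in W_1.
\end{equation}
In particular the $KG_1$-module $V_0$ satisfies $R(u,c)$.
\end{lemma}

\begin{proof}
Take \eqref{e1} at the vector $d$ and multiply by $\pi_\nu$ on both sides. The transvections $t_a$ with $a=b+w+ir$ are conjugate under $Q$, so $\pi_\nu t_a\pi_\nu$ is the same for all of them. Their signs $(-1)^{\ip{w,d}}$ add up to 0. The terms $a=w$ and $a=w+r$ contribute
\[(-1)^{\ip{w,d}}\pi_\nu t_w(1+z_wt_r)\pi_\nu=2(-1)^{\ip{w,d}}\Psi(w).\]
Finally $\pi_\nu t_d\pi_\nu=\Psi(d)$, since $t_d$ fixes $x$ if and only if $\ip{x,d}=0$, and fixes $f$ if and only if $f(d)=1$.
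\end{proof}

\begin{lemma}\label{l9}
For any $KG$-module $V$ the element $et_be$ is invertible on $eV$. If $\ip{r',r''}=1$ then $e_{r''}$ maps $e_{r'}V$ bijectively onto $e_{r''}V$.
\end{lemma}

\begin{proof}
Let $Y=et_be$. From $t_bt_rt_b=t_rt_bt_r$ we get $2Y^2=Y+e$, which proves the first statement. For the second we may assume that $r'=r$ and $r''=r+b$. Then $t_br=r''$ and $e_{r''}e=t_bY$.
\end{proof}

The next lemma shows that the relation \eqref{e1} allows us to recover $V$ from $eV$.

\begin{lemma}\label{l10}
Let $V$ satisfy $R(u,c)$ and let $X\subseteq eV$ be a $KP$-submodule. Then $e\cdot KG\cdot X=X$.
\end{lemma}

\begin{proof}
For $g\in G$ put $X_{gr}=gX\subseteq e_{gr}V$. This is well defined as $X$ is $P$-stable. It is enough to show that $e_{r'}X_r\subseteq X_{r'}$ for all $r'\neq0$. Translating by $G$ then gives $eX_{gr}\subseteq X$ for all $g$.

First let $\ip{r,r'}=1$. We may apply Lemma \ref{l7} with $b=r+r'$, which gives
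\[e_{r'}X=t_b(et_be)X\subseteq t_bX=X_{r'}.\]
By Lemma \ref{l9} this inclusion is an equality. The same then holds for any two vectors which are not perpendicular.

Now let $\ip{r,r'}=0$ and $r'\neq r$, and let $v\in e_{r'}X_r$. As $t_{r'}\in P$, we have $v\in X_r\cap e_{r'}V$. Choose $r''$ with $\ip{r,r''}=\ip{r',r''}=1$. By the first case
\[e_{r''}v\in X_{r''}=e_{r''}X_{r'}.\]
Since $e_{r''}$ is injective on $e_{r'}V$, it follows that $v\in X_{r'}$.
\end{proof}

\begin{cor}\label{c2}
Let $V$ and $V'$ be simple modules satisfying $R(u,c)$.
\begin{enumerate}
\item[(i)] If $eV=0$ then $n\leq2$ and $V\cong\sgn$. Otherwise $eV$ is a simple $KP$-module.
\item[(ii)] If $eV\cong eV'\neq0$ as $KP$-modules then $V\cong V'$.
\end{enumerate}
\end{cor}

\begin{proof}
If $eV=0$ then all transvections act as $-1$. The rest of (i) is immediate from Lemma \ref{l10}. For (ii) let $X\subseteq e(V\oplus V')$ be the graph of an isomorphism, and let $M=KG\cdot X$. By Lemma \ref{l10}, $eM=X$. So $M$ is a submodule of $V\oplus V'$ different from $0$, $V$, $V'$ and $V\oplus V'$. This forces $V\cong V'$.
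\end{proof}

\section{Modules without linear weights}\label{s5}

We first show that for these modules $c$ is determined by $u$.

\begin{lemma}\label{l11}
Let $n\geq3$ and let $V$ be a non-trivial simple module without linear weights which satisfies $R(u,c)$. Then $c=u/2$ and all quadratic weights of $V$ have type $u$.
\end{lemma}

\begin{proof}
As $V$ is non-trivial it has a quadratic weight. Let $f$ be any such weight and let $\delta$ be its type. If $f(w)=1$ then $t_w$ and $t_{w+r}$ agree on $V_f$, by \eqref{e3}. Suppose that $0\neq v\in V_f$ is fixed by $t_w$. Then $v$ is fixed by $Q_w$, which contains $t_rt_{r+w}$. But $t_rt_{r+w}v=-v$. So $t_w=-1$ on $V_f$.

In Lemma \ref{l8} we therefore have $\Psi(w)=((-1)^{f(w)}-1)/2$. By Lemma \ref{l1}(i), equation \eqref{e4} becomes
\[\frac\delta2(-1)^{f(d)}=\frac u2\left((-1)^{f(d)}-1\right)+c\qquad\mbox{for }d\neq0.\]
As $\dim W_1\geq4$, the form $f$ takes both values on non-zero vectors. So $c=\delta/2$ and $\delta=u$.
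\end{proof}

\begin{lemma}\label{l12}
For each $n\geq1$ and $u=\pm1$ there is at most one non-trivial simple module without linear weights which satisfies $R(u,u/2)$.
\end{lemma}

\begin{proof}
Let $\mathcal W_n$ be the set of isomorphism classes of such modules.

First let $n=1$ and let $C$ be the sum of the three transvections. The left hand side of \eqref{e1} is $(1+2t_b-C)/2$. For $u=1$ the relation says that $C=0$. So $\mathcal W_1$ consists of the 2-dimensional simple module if $\ell\neq3$, and of $\sgn$ if $\ell=3$. For $u=-1$ the relation says that $4t_b=C-2$. Then the transvections act as a scalar, which must be $-2$. As $-2\neq-1$, the set $\mathcal W_1$ is empty.

Now let $n\geq2$ and let $V\in\mathcal W_n$ with $eV\neq0$. Then $eV=V_0$ is a simple $KG_1$-module by Corollary \ref{c2}. It satisfies $R(u,u/2)$ by Lemma \ref{l8}. It has no linear weights, since the analogue of $Q_w$ in $G_1$ is contained in $Q_w$.

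If $V_0$ were trivial, then by \eqref{e2} the trivial $KG$-module would also satisfy $R(u,u/2)$, and $V$ would be trivial by Corollary \ref{c2}(ii). So $V_0\in\mathcal W_{n-1}$. Again by Corollary \ref{c2}(ii), $V_0$ determines $V$.

The only other possible element of $\mathcal W_n$ is $\sgn$, for $n=2$. By \eqref{e2} it occurs only if $u=-1$. So $|\mathcal W_n|\leq1$ for all $n$.
\end{proof}

\begin{lemma}\label{l13}
Let $n\geq4$. Modulo $\ell$, each of $\alpha_n$ and $\beta_n$ has exactly one non-trivial composition factor, and this factor has no linear weights. It satisfies $R(-1,-1/2)$ in the case of $\alpha_n$, and $R(1,1/2)$ in the case of $\beta_n$.
\end{lemma}

\begin{proof}
Let $V$ afford $\alpha_n$ or $\beta_n$ in characteristic 0. The non-zero vectors of $W_1$ form a $G_1$-orbit of length $4^{n-1}-1$. The forms of type $\delta$ on $W_1$ form an orbit of length $m_\delta=2^{n-2}(2^{n-1}+\delta)$. We have $b_n<4^{n-1}-1$ and $b_n<2m_{-1}$. So $V$ has no linear weights, and its quadratic weights are the forms of a single type $\delta$, each with multiplicity 1.

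Hence $(1-e)V$ is a simple module for $P$, and it remains simple modulo $\ell$. So modulo $\ell$ there is exactly one non-trivial composition factor. It is now enough to prove the relations in characteristic 0.

Assume that $n\geq5$. We have $m_1-m_{-1}=2^{n-1}$, $a_n-m_{-1}=a_{n-1}$ and $b_n-m_1=b_{n-1}$. So $\dim V_0$ is given by
\[\begin{array}{c|cc}
&\delta=-1&\delta=1\\\hline
\alpha_n&a_{n-1}&a_{n-1}-2^{n-1}\\
\beta_n&b_{n-1}+2^{n-1}&b_{n-1}
\end{array}\]
All four numbers are positive and less than $2a_{n-1}$, which is less than $(4^{n-1}-1)/3$. By Lemma \ref{l2}, $V$ is not a constituent of $1{\uparrow}_P^G$, so $V_0$ has no trivial constituent. By Lemma \ref{l3}, $V_0$ is then irreducible of dimension $a_{n-1}$ or $b_{n-1}$. It follows that $\delta=-1$ and $V_0$ affords $\alpha_{n-1}$ in the first case, while $\delta=1$ and $V_0$ affords $\beta_{n-1}$ in the second.

In particular $\dim\End_P(V)=2$. By Lemma \ref{l2}, $V$ is irreducible over one of the groups $\Or^\pm_{2n}(2)$. By Corollary \ref{c1} and Lemma \ref{l11}, it satisfies $R(\delta,\delta/2)$. The case $n=4$ follows from the case $n=5$ by Lemma \ref{l8}.
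\end{proof}

\section{Modules with linear weights}\label{s6}

For $n\geq2$ fix $x,y\in W_1$ with $\ip{x,y}=1$. Let $W_2=W_1\cap\{x,y\}^\perp$ and $G_2=\Sp(W_2)$. The stabiliser of $x$ in $G_1$ is $Q'\rtimes G_2$, where $Q'$ is generated by $t_x$ and the elements $z'_w=t_wt_{w+x}t_x$ with $w\in W_2$.

\begin{lemma}\label{l14}
Let $n\geq2$ and let $V$ satisfy $R(u,c)$, with $V_x\neq0$. Assume that $n\geq4$ or $c=0$. Then $c=0$ and $Q'$ acts trivially on $V_x$. If $n=2$ then $u=1$. If $n\geq3$ then the $KG_2$-module $V_x$ satisfies $R(u,0)$.
\end{lemma}

\begin{proof}
Apply \eqref{e4} to $V_x$ with $d=y+d'$, where $d'\in W_2$. As $\Psi(d)=0$, we obtain on $V_x$
\[2^{1-n}\sum_{w\in W_2}(-1)^{\ip{w,d'}}(t_w-t_{w+x})=c\qquad\mbox{for all }d'\in W_2.\]
By Fourier inversion on $W_2$,
\[1-t_x=2^{n-1}c\qquad\mbox{and}\qquad t_w=t_{w+x}\ \mbox{ for }0\neq w\in W_2.\]
So $z'_w$ acts as $t_x$ for every $w\neq0$.

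If $n\geq4$ there are linearly independent $w,w'\in W_2$ with $\ip{w,w'}=0$. Then $z'_wz'_{w'}=z'_{w+w'}$, as in \eqref{e3}. So $t_x=1$ on $V_x$, and hence $c=0$. If instead $c=0$ is assumed, then again $t_x=1$. In both cases $Q'$ acts trivially.

Now \eqref{e4} with $d=x+d'$ gives
\[2^{2-n}\sum_{w\in W_2}(-1)^{\ip{w,d'}}t_w=ut_{d'}\qquad\mbox{for all }d'\in W_2.\]
For $n=2$ this says that $u=1$. For $n\geq3$ it gives $R(u,0)$.
\end{proof}

\begin{rem}
The bound $n\geq4$ is needed both here and in Theorem \ref{t1}. The exterior square of the 7-dimensional complex module of $\Sp_6(2)$ is irreducible over $\Or^+_6(2)\cong\Sigma_8$. It satisfies $R(-1,1/2)$.
\end{rem}

Let $\mathcal X_n(u)$ be the set of isomorphism classes of simple $K\Sp_{2n}(2)$-modules satisfying $R(u,0)$.

\begin{lemma}\label{l15}
For $n\geq3$ the assignment $V\mapsto V_x$ is an injective map $\mathcal X_n(u)\to\mathcal X_{n-2}(u)$. For $n\geq1$ the set $\mathcal X_n(u)$ is empty unless $u=(-1)^n$. It has at most two elements if $\ell=3$ and $n$ is even, and at most one element otherwise.
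\end{lemma}

\begin{proof}
Let $V\in\mathcal X_n(u)$. By Lemma \ref{l7}, $et_be$ annihilates $V_0$. So $V_0=0$ by Lemma \ref{l9}. If $n=1$ then $eV=0$, so $V\cong\sgn$, and $u=-1$ by \eqref{e2}.

Let $n\geq2$ and $eV\neq0$. Then $eV$ is induced from the module $V_x$ for the stabiliser $Q\rtimes(Q'\rtimes G_2)$ of the weight $x$ in $P$. On $V_x$ the group $Q$ acts by a fixed character, and $Q'$ acts trivially by Lemma \ref{l14}. So by Corollary \ref{c2}, $V_x$ is a simple $KG_2$-module and it determines $V$. Together with Lemma \ref{l14} this proves the first statement, since $eV\neq0$ for $n\geq3$.

For $n=2$ the group $G_2$ is trivial. So there is at most one $V$ with $eV\neq0$, and for it $u=1$ and $\dim V_x=1$. By \eqref{e2}, $\sgn\in\mathcal X_2(u)$ if and only if $u=1$ and $\ell=3$. The lemma now follows by induction.
\end{proof}

It remains to show that these bounds are attained. We start in characteristic 0.

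\begin{lemma}\label{l16}
If $n\geq4$ and $\eps=(-1)^{n-1}$ then $\chi_n$ is irreducible over $H=\Omega^\eps_{2n}(2)$.
\end{lemma}

\begin{proof}
For the moment let $n\geq2$ and $0\leq j\leq n/2$ be arbitrary. Consider the split Levi subgroups
\begin{align*}
M&=\GL_2(2)^j\times\Sp_{2n-4j}(2)\leq G,\\
L_0&=\GL_1(4)^j\times\GU_{n-2j}(2)\leq L=\GU_n(2).
\end{align*}
We may take $L_0$ to be a Levi subgroup of $M$, with $\GL_1(4)$ a Coxeter torus of $\GL_2(2)$. The character $\theta$ is non-trivial on each factor $\GL_1(4)$. So $R_{L_0}^M(\theta)=\pm\mu$, where $\mu=\sgn^{\boxtimes j}\boxtimes\chi_{n-2j}$ and $\sgn$ is the sign character of $\GL_2(2)\cong\Sigma_3$. By Lemma \ref{l4}(i),
\[R_M^G(\mu)=\pm R_L^G\bigl(\theta\cdot R_{L_0}^L(1)\bigr).\]
The character $R_{L_0}^L(1)$ is a sum of unipotent characters and contains $1_L$. So by Lemma \ref{l4}(ii), $\chi_n$ is a constituent of $R_M^G(\mu)$.

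We apply this first with $n=2$ and $j=1$. Identify $\Sp_4(2)$ with $\Sigma_6$ so that the transvections are the transpositions. Then $R_M^G(\mu)$ is induced from $\Sigma_2\wr\Sigma_3$ and is the sum of the characters labelled by $(4,1,1)$ and $(3,3)$. As $\chi_2$ has degree 5, it is labelled by $(3,3)$. The group $\Omega^-_4(2)$ is the alternating group on five of the six points, so $\chi_2$ restricts to its irreducible character of degree 5.

Now let $n\geq4$ and $j=\lfloor(n-1)/2\rfloor$. Choose a flag of totally singular subspaces of dimensions $2,4,\ldots,2j$. Its stabiliser in $G$ has Levi subgroup $M$. Its stabiliser in $H$ has Levi subgroup
\[M'=\left\{\begin{array}{ll}
\GL_2(2)^j\times\Omega_2^+(2),&n\mbox{ odd},\\
\GL_2(2)^j\times\Omega_4^-(2),&n\mbox{ even}.
\end{array}\right.\]
We may assume that $M'\leq M$. The unipotent radical of the second stabiliser is contained in that of the first, and $\mu'=\mu{\downarrow}_{M'}$ is irreducible. So some irreducible constituent $\psi$ of $\chi_n{\downarrow}_H$ is a constituent of $R_{M'}^H(\mu')$.

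The character $\mu'$ lies in the Lusztig series of an element $s$ of order 3 in the dual group $\SO^\eps_{2n}(2)$. Let $\omega\in\F_4$ have order 3. Each factor $\sgn$ contributes 2 to the multiplicity of $\omega$ as an eigenvalue of $s$. The character of degree 5 of $\Omega^-_4(2)\cong\mathrm{SL}_2(4)$ is Harish-Chandra induced from a non-trivial character of the torus $\GL_1(2)\times\Omega^-_2(2)$, so it contributes 1.

Thus $\omega$ and $\omega^{-1}$ each have multiplicity $n-1$. The sum of their eigenspaces has type $(-1)^{n-1}=\eps$, so the fixed space of $s$ is a plane of plus type. The centraliser of $s$ is then the Levi subgroup $\GU_{n-1}(2)\times\Omega_2^+(2)$, whose second factor is trivial. By Lemma \ref{l4}(ii) and (iii), $\psi(1)$ is divisible by
\[\frac{|H|_{2'}}{|\GU_{n-1}(2)|_{2'}}=(2^n-\eps)\prod_{i=1}^{n-1}\frac{4^i-1}{2^i-(-1)^i}=\prod_{i=1}^n(2^i+(-1)^i)=\chi_n(1).\]
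So $\psi=\chi_n{\downarrow}_H$.
\end{proof}

\begin{lemma}\label{l17}
Let $n\geq4$. The elements of $\mathcal X_n((-1)^n)$ are exactly the composition factors of $\chi_n$ modulo $\ell$, and each occurs with multiplicity 1. There are two of them if $\ell=3$ and $n$ is even, and there is one otherwise.
\end{lemma}

\begin{proof}
Let $u=(-1)^n$ and let $U_n$ afford $\chi_n$ in characteristic 0. By Lemma \ref{l16} and Corollary \ref{c1}, $U_n$ satisfies $R(u,c)$ for some $c$. As $\chi_n(1)>b_n$, Lemmas \ref{l11} to \ref{l13} show that $U_n$ has linear weights. So $c=0$ by Lemma \ref{l14}.

By Lemma \ref{l15}, in characteristic 0 the set $\mathcal X_m((-1)^m)$ then has exactly one element $U_m$ for each $m\geq1$, and $(U_m)_x\cong U_{m-2}$ for $m\geq3$.

We have $U_1\cong\sgn$. Let $\varphi$ be the character of $U_2$. Taking traces in \eqref{e1} gives $\varphi(1)=5\varphi(t_r)$. Also $(\varphi(1)+\varphi(t_r))/2=\dim eU_2=3$. So $U_2$ has dimension 5. Up to an automorphism of $\Sigma_6$ and a twist by $\sgn$, it is therefore the Specht module labelled by $(5,1)$. So it is irreducible modulo $\ell\neq3$, and modulo 3 it has two composition factors, of dimensions 4 and 1.

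For $m\geq3$ all composition factors of $U_m$ modulo $\ell$ lie in $\mathcal X_m((-1)^m)$. The functor $V\mapsto V_x$ is exact and commutes with reduction modulo $\ell$. By Lemma \ref{l15} it maps these factors to simple modules. So it maps the composition factors of $U_m$ bijectively, with multiplicities, to those of $U_{m-2}$.

By induction $U_n$ has two non-isomorphic composition factors if $\ell=3$ and $n$ is even, and one composition factor otherwise. By the bounds in Lemma \ref{l15}, these exhaust $\mathcal X_n(u)$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s7}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $u=-\eps$. By Corollary \ref{c1}, $V{\downarrow}_H$ is irreducible if and only if $V$ satisfies $R(u,c)$ for some $c$. The modules in (i) and (ii) satisfy such a relation by Lemma \ref{l13}, and those in (iii) do so by Lemma \ref{l17}.

Conversely assume that $V$ satisfies $R(u,c)$. If $V$ has no linear weights then $c=u/2$ by Lemma \ref{l11}. Lemmas \ref{l12} and \ref{l13} then show that (i) holds if $u=-1$, and that (ii) holds if $u=1$. If $V$ has linear weights then $c=0$ by Lemma \ref{l14}. So $u=(-1)^n$ by Lemma \ref{l15}, and (iii) holds by Lemma \ref{l17}.

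The statement on the reduction of $\chi_n$ is part of Lemma \ref{l17}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume that $V$ is irreducible over $\Or^\eps_{2n}(q)$. Choose $s\in\F_q\setminus\{0,1\}$ and $0\neq b\in W$. In Lemma \ref{l5} the left hand side is the same for the parameter $s$ and the vector $b$ as for the parameter 1 and the vector $sb$. So $t_{sb}-t_b$ acts on $V$ as a scalar $\gamma$.

If $\gamma=0$ then the transvection $t_{(s+1)b}=t_{sb}t_b$ acts trivially. If $\gamma\neq0$ then $1=(t_b+\gamma)^2=1+2\gamma t_b+\gamma^2$, so $t_b$ acts as a scalar. In either case some transvection acts as a scalar. Then so do all transvections, and $\dim V=1$.
\end{proof}

\end{document}
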